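\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\R^{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Cp}{\mathcal{C}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Pb}{\mathcal{P}}
\newcommand{\An}{\mathcal{A}}

\begin{document}

\title[An Arrhenius law for equations with weights]
{An Arrhenius law for doubly degenerate parabolic equations with exponential weights}
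\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compactly supported solutions of a doubly degenerate parabolic equation with an exponential weight which need be neither radial nor monotone. For the weight $e^{g/\eps}$, where $g$ is any smooth function tending to $+\infty$, we find the exact exponential order as $\eps\to0$ of the time at which the support reaches a given point, and of the sup norm of the solution. Both are given by a control problem: the support pays the Freidlin--Wentzell action out of a budget, but crosses for free every hill of $g$ whose height is below a fixed fraction of the remaining budget. For a fixed weight whose exponent has power-like growth we obtain the shape of the support and the decay exponent for large times. We also give a necessary and sufficient condition for this exponent to equal the one known for radial increasing weights.
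\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

This paper concerns the Cauchy problem
\begin{alignat}{2}
\label{eq:pde}
f(x)\frac{\partial u}{\partial t}-\Div\big(f(x)u^{m-1}|\nabla u|^{p-2}\nabla u\big)&=0\,,&\qquad&\text{in $\RN\times(0,+\infty)$,}\\
\label{eq:init}
u(x,0)&=u_0(x)\,,&&x\in\RN\,,
\end{alignat}
with a positive continuous weight $f$. The datum $u_0\ge0$ is always continuous, compactly supported and not identically zero, and
\begin{equation*}
N\ge1\,,\qquad p>1\,,\qquad \delta:=p+m-3>0\,.
\end{equation*}
We set
\begin{equation*}
k=1+\delta\,,\qquad q=\frac{k}{p-1}\,,\qquad \kappa=\frac{\delta}{k}\in(0,1)\,.
\end{equation*}
Balls are denoted by $B_r(x)$. Suprema, infima and supports of solutions are meant in the essential sense.

\begin{definition}
\label{d:sol}
Let $D\supset\supp u_0$ be a ball. A strong solution in $D$ is a bounded function $u\ge0$ in $C([0,\infty);L^1(D))$ which satisfies \eqref{eq:init}, solves \eqref{eq:pde} in the sense of distributions, and is such that
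\[
u^q\in L^p_{\rm loc}([0,\infty);W^{1,p}_0(D))\,,\qquad u_t\in L^1_{\rm loc}((0,\infty);L^1(D))\,.
\]
The solution of \eqref{eq:pde}--\eqref{eq:init} is the increasing limit of these solutions as $D\uparrow\RN$. Its arrival time at $x$ is
\[
T(x)=\inf\{t>0\mid x\in\supp u(t)\}\,.
\]
\end{definition}

Andreucci and Tedeev \cite{AT1}, \cite{AT2} studied the radial increasing weights $f=e^{\Gamma(|x|)}$, where $\Gamma>0$ and
\begin{equation}
\label{eq:gauge}
0<\alpha_1\le\frac{r\Gamma'(r)}{\Gamma(r)}\le\alpha_2\,,\qquad r>0\,.
\end{equation}
For $\alpha_2<p<N$ they showed that the radius of the support is comparable with $\Gamma^{-1}(\log t)$, and that $\|u(t)\|_\infty$ is comparable with $t^{-1/\delta}$ times an explicit logarithmic factor. Here we ask how a general exponential weight determines the arrival time and the decay.

The answer is expressed through the following notions. Let $g(x)\to+\infty$ as $|x|\to\infty$, and let $K$ be a compact set. A \emph{cap} is a bounded connected component $\Cp$ of a set $\{g>h\}$. Its \emph{base} is $h$ and its \emph{height} is $\sup_{\Cp}g-h$. For $b\ge0$ let
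\begin{equation}
\label{eq:S}
S(x,b)=\sup\{g(x)-h\mid \text{$x$ is in a cap of base $h$ and height $<\kappa b$}\}\,,
\end{equation}
with $S(x,b)=0$ if there is no such cap. Let also
\[
\ell(x,e)=\tfrac12\big(|\nabla g(x)|\,|e|+\nabla g(x)\cdot e\big)\,.
\]
A \emph{path} is a Lipschitz map $\gamma:[0,1]\to\RN$. A path $\gamma$ and an absolutely continuous non-increasing \emph{budget} $b:[0,1]\to[0,\infty)$ form an \emph{admissible pair} if
\begin{equation}
\label{eq:adm}
\dot b\le-\ell(\gamma,\dot\gamma)\qquad\text{a.e.\ on the set where $S(\gamma,b)=0$.}
\end{equation}
Thus motion is free inside caps of height less than $\kappa b$. We define
\begin{equation}
\label{eq:Theta}
\Theta(y,\beta)=\inf\big\{b(0)-S(\gamma(0),b(0))\big\}\,,\qquad\Theta(y)=\Theta(y,0)\,,
\end{equation}
where the infimum is over the admissible pairs with $\gamma(0)\in K$, $\gamma(1)=y$ and $b(1)\ge\beta$. The \emph{prominence} $P(z)$ is the infimum of $g(z)-\min_\gamma g$ over the paths from $z$ to points where $g>g(z)$. Finally, for $\sigma>0$,
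\begin{equation}
\label{eq:M}
M(\sigma)=\sup\{\beta\ge0\mid \text{$P(z)\ge\kappa\beta$ and $\Theta(z,\beta)<\sigma$ for some $z$}\}\,.
\end{equation}

We can now state our results. Nothing is assumed on the critical points of $g$.

\begin{theorem}
\label{t:front}
Let $g\in C^\infty(\RN)$ tend to $+\infty$ at infinity, and let $K=\supp u_0$. Let $u_\eps$ be the solution with $f=e^{g/\eps}$, and let $T_\eps$ be its arrival time. Then
\begin{equation}
\label{eq:front}
\lim_{\eps\to0}\eps\log T_\eps(x)=\delta\,\Theta(x)\,,\qquad\text{locally uniformly in $\RN\setminus K$.}
\end{equation}
\end{theorem}

\begin{theorem}
\label{t:sup}
Under the assumptions of Theorem~\ref{t:front}, for every $\sigma>0$,
\begin{equation}
\label{eq:sup}
\lim_{\eps\to0}\eps\log\|u_\eps(e^{\delta\sigma/\eps})\|_\infty=\frac{M(\sigma)}{k}-\sigma\,.
\end{equation}
\end{theorem}

The same formulas govern large times for a fixed weight $f=e^G$. Let $\Gamma$ satisfy \eqref{eq:gauge}, with any $\alpha_1\le\alpha_2$. Let $G\in C(\RN)\cap C^\infty(\RN\setminus\{0\})$ be such that
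\begin{equation}
\label{eq:symbol}
|D^jG(x)|\le C_j\frac{\Gamma(|x|)}{|x|^j}\quad(j\ge0,\ x\ne0)\,,\qquad\liminf_{|x|\to\infty}\frac{G(x)}{\Gamma(|x|)}>0\,.
\end{equation}
Every sequence $R\to\infty$ has a subsequence along which $G(R\,\cdot)/\Gamma(R)$ converges locally uniformly. We call any such limit $g$ a \emph{blow-down} of $G$. It is smooth away from the origin, and we put $\nabla g(0)=0$.

\begin{theorem}
\label{t:fixed}
Let $f=e^G$ with $G$ as in \eqref{eq:symbol}, and let $u_0(0)>0$. Let $g$ be the blow-down along a sequence $R\to\infty$, and define $\Theta$ and $M$ from $g$ and $K=\{0\}$. Then, along this sequence,
\begin{equation}
\label{eq:fixed}
\frac{\log T(Rx)}{\Gamma(R)}\to\delta\,\Theta(x)\,,\qquad
\frac{\log\|u(e^{\delta\sigma\Gamma(R)})\|_\infty}{\Gamma(R)}\to\frac{M(\sigma)}{k}-\sigma\,,
\end{equation}
locally uniformly for $x\ne0$, and for every $\sigma>0$. Moreover,
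\begin{equation}
\label{eq:rate}
\|u(t)\|_\infty=t^{-\frac{1}{p+m-3}+o(1)}\,,\qquad t\to+\infty\,,
\end{equation}
holds if and only if no blow-down of $G$ has a cap.
\end{theorem}

If $G$ is smooth everywhere, then \eqref{eq:symbol} matters only for large $|x|$, and $u_0(0)>0$ is no restriction. Indeed we may translate $G$, subtract a constant from it, and modify $\Gamma$ near $0$.

\subsection{Example: weights without hills}

If $g$ has no caps, then $M=0$ and $\Theta(y)$ is the least action $\int\ell(\gamma,\dot\gamma)$ of a path from $K$ to $y$.

Let, for instance, $G$ be homogeneous of degree $\alpha>0$, and positive and smooth away from $0$. Then $g=G$. We have $\ell(\gamma,\dot\gamma)\ge(g\circ\gamma)'$, with equality along ascending gradient lines, and all these lines issue from the origin. Hence $\Theta=g$, and for every $\eta>0$ and all large $t$
\begin{equation}
\label{eq:shape}
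\Big\{G\le\frac{(1-\eta)\log t}{p+m-3}\Big\}\subset\supp u(t)\subset\Big\{G\le\frac{(1+\eta)\log t}{p+m-3}\Big\}\,.
\end{equation}
The same argument gives \eqref{eq:shape} for $G(x)=\Gamma(|x|)$ whenever \eqref{eq:symbol} holds. This covers the power and Zygmund functions of \cite{AT1}, and identifies the constant in the support estimates of \cite{AT1}, \cite{AT2}.

\subsection{Example: one hill}

Let $g$ be radial and $K=\overline{B_{r_0}(0)}$. Suppose that $g$ increases strictly on $[0,r_1]$, decreases strictly on $[r_1,r_2]$ and increases strictly afterwards. Let $g(r_0)=0$, $g(r_1)=H$ and $g(r_2)=H-P>0$.

A path which is to reach the crest with budget $b$ pays for the ascent only up to the level $H-\min(\kappa b,P)$. The radial descent costs nothing. Hence, for $|y|\ge r_2$ and $A=g(y)-g(r_2)$,
\begin{gather*}
\Theta(y)=H+\max\Big(\frac{A}{p+m-2}\,,\,A-P\Big)\,,\\
\lim_{\eps\to0}\eps\log\|u_\eps(e^{\delta\sigma/\eps})\|_\infty=-\sigma+\min\big((\sigma-H)_+,P/\delta\big)\,.
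\end{gather*}
The second ascent is thus discounted by the factor $p+m-2$, and the decay stops while $H<\sigma<H+P/\delta$.

Hills occur at all scales for $G(x)=|x|^\alpha(2+\sin(\omega\log|x|))$ with $\omega>\sqrt3\,\alpha$. For this weight \eqref{eq:rate} fails, although $|x|^\alpha\le G\le3|x|^\alpha$.

\begin{remark}
Our results are exact on the logarithmic scale only. For radial increasing weights the sup bounds of \cite{AT1}, \cite{AT2} are finer than \eqref{eq:rate}. As far as we know, formulas \eqref{eq:front} and \eqref{eq:sup} are new even for the porous medium equation, $p=2$.
\end{remark}

Logarithmic propagation was found by V\'azquez \cite{V} for the porous medium equation in hyperbolic space. Grillo, Muratori and V\'azquez \cite{GMV} obtained two-sided bounds on negatively curved manifolds by means of radial barriers. For doubly degenerate equations on manifolds, finite speed of propagation and existence are treated in \cite{GS}, \cite{Su}.

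The action $\ell$ is that of Freidlin and Wentzell \cite{FW} for linear diffusions with gradient drift, and caps correspond to their cycles. Exponential time scales for nonlinear equations were studied in \cite{FK}, \cite{IS}, \cite{KT}. The equations in those papers are uniformly parabolic, so there is no free boundary. In \eqref{eq:pde} the diffusivity is itself exponentially small, and its order depends on $u$.

This is the origin of the rule \eqref{eq:adm}, as the following heuristic shows. Suppose that $u\approx e^{(b/k-\sigma)/\eps}$ at the time $t=e^{\delta\sigma/\eps}$, near a cap of base $h$ and height $H$. The mass which can have entered the cap is about $tu^ke^{h/\eps}$, while filling it takes the mass $ue^{(h+H)/\eps}$. The cap is therefore full when $H<\kappa b$.

Our proof compares the solution with travelling waves, to obtain Hamilton--Jacobi inequalities in the viscosity sense, in the spirit of \cite{BES}. These say nothing at critical points of $g$. There we use two energy inequalities, which in the limit become balance laws for exponents. The two kinds of information are joined by a test function which is flattened near the critical set. The Sard-type property needed for this is a simple case of an idea from weak KAM theory \cite{FFR}, \cite{So}.

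Section~\ref{s:aux} contains the barriers, the passage to the limit and the energy inequalities. Theorems \ref{t:front}, \ref{t:sup} and \ref{t:fixed} are proved in Sections \ref{s:front}, \ref{s:sup} and \ref{s:fixed}.

\section{Auxiliary results}
\label{s:aux}

We first recall the standard construction of solutions in a ball. The implicit time discretization converges to a weak solution, and defines an order preserving semigroup which does not increase $\|u\|_\infty$ or $\int uf$; see \cite{CL}, \cite{AL}. By homogeneity, $t^{1/\delta}u$ is non-decreasing in $t$ \cite{BC}. Testing the scheme with the increments of $u^q$ gives $\partial_tu^{(q+1)/2}\in L^2$ away from $t=0$. For a.e.\ $x$ the monotone function $t^{1/\delta}u(x,t)$ thus has an absolutely continuous power, so it is absolutely continuous itself. Hence $u$ is a strong solution.

To treat all the theorems together, we let $\eps\to0$ along a sequence, take $f=e^{g_\eps/\eps}$, and work in either of the following settings. In both, $g\in C^\infty(\Omega)$ and $g\to+\infty$ at infinity.

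\begin{itemize}
\item[(I)] $\Omega=\RN$, $g_\eps=g$, the datum $u_0$ is fixed, and $K=\supp u_0$.
\item[(II)] $\Omega=\RN\setminus\{0\}$, $K=\{0\}$, and $g>g(0)=0$ in $\Omega$. The continuous functions $g_\eps$ tend to $g$ locally uniformly and in $C^1_{\rm loc}(\Omega)$, and $|\nabla g_\eps|\le C|x|^{\alpha_1-1}$ in $B_1(0)$. The data are uniformly bounded, their supports shrink to $0$, and they exceed a positive constant on $B_{\eps^n}(0)$ for some $n$.
\end{itemize}

We fix $n\ge3$ so large that, in any bounded region and for small $\eps$, the oscillation of $g_\eps$ on balls of radius $4\eps^n$ is at most $\eps$. Constants $C$, $c_i$ never depend on $\eps$.

Introduce the time $s\in\R$, the function $U$ and the operator $\Lop$ by
\[
t=\delta^{-1}q^{p-1}\eps^pe^{\delta s/\eps}\,,\quad U=e^{s/\eps}u\,,\quad
\Lop v=\eps^pf^{-1}\Div(f|\nabla v|^{p-2}\nabla v)\,.
\]
Then $\eps u_s=e^{\delta s/\eps}\Lop u^q$, and
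\begin{equation}
\label{eq:U}
\Res[U]:=\eps U_s-\Lop U^q-U=0\,,\qquad U_s\ge0\,,\qquad U\le Ce^{s/\eps}\,.
\end{equation}
All our barriers $Y$ have $Y_s$ and $\Lop Y^q$ in $L^1$. If $U\le Y$ on the lateral boundary of a cylinder, testing with approximations of $\operatorname{sign}_+(U^q-Y^q)$ gives
\[
\eps\frac{\di}{\di s}\int(U-Y)_+f\le\int(U-Y)_+f-\int_{\{U>Y\}}\Res[Y]f\,.
\]
So the comparison principle holds, and $\Res[Y]\ge0$ is needed only where $Y<U$. The same applies to subsolutions.

A \emph{wave} is a function $Y=W((cs-\phi(x))/\eps)$, where $\phi\in C^2$, $\nabla\phi\ne0$, and the non-decreasing profile $W(\xi)$ vanishes exactly for $\xi\le0$. With $J=((W^q)')^{p-1}$ we compute
\begin{gather}
\label{eq:wave}
\Res[Y]=cW'-W-a(J'-\mu J)\,,\\
a=|\nabla\phi|^p\,,\qquad\mu=\frac{\nabla\phi\cdot\nabla g_\eps}{|\nabla\phi|^2}+\eps\frac{\Delta_p\phi}{|\nabla\phi|^p}\,.\notag
\end{gather}
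For a function $\chi\ge0$, the profile
\[
W_\chi(\xi)=\Big(\kappa\int_0^{\xi_+}\chi^{\frac1{p-1}}\Big)^{\frac{p-1}\delta}
\]
has $J=\chi W_\chi$. For this profile
\begin{equation}
\label{eq:wave2}
\Res[Y]=(c-a\chi)W_\chi'-(1+a\chi'-a\mu\chi)W_\chi\,.
\end{equation}

\begin{lemma}
\label{l:wave}
Let $a_0>0$. There are profiles with the following properties.

1) Given $\mu_0<1$ and $c>0$, we have $\Res[Y]\le0$ wherever $a\ge a_0$ and $\mu\le\mu_0$. Moreover $k\log W(\xi)=\xi+O(1)$ as $\xi\to\infty$.

2) Given $\mu_0<1$, we have $\Res[Y]\le0$ for $c=1$ and $(a,\mu)$ near $(a_0,\mu_0)$. Moreover $W$ is bounded.

3) Given $\mu_0>1$, we have $\Res[Y]\ge0$ for $c\ge1$ and $(a,\mu)$ near $(a_0,\mu_0)$. Moreover $k\log W(\xi)=\xi+O(1)$ as $\xi\to\infty$.
\end{lemma}

\begin{proof}
1) Take $W=W_\chi$ with $\chi=Ae^{\kappa\xi}$. Then $W'\ge W/k$, so that $J'=\chi W'+\kappa J\ge\max(J,AW')$. Hence $a(J'-\mu J)\ge a_0(1-\mu_0)AW'$, and this is at least $cW'$ for large $A$.

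2) Choose $\chi_0$ with $a_0\chi_0>1>a_0\mu_0\chi_0$. Let $\chi=\chi_0$ on $[0,j]$ and $\chi=0$ on $[2j,\infty)$, with $\chi$ linear in between. For $\xi\le j$ both terms in \eqref{eq:wave2} are non-positive. For $\xi\ge j$ both $W'/W$ and $\chi'$ are $O(1/j)$, while $1-a\mu\chi$ stays above a positive constant. So it is enough to take $j$ large.

3) Choose $\chi_0$ with $a_0\chi_0<1<a_0\mu_0\chi_0$, and put $H=\eta(e^{\xi-1}-1)_+$. Let $W=W_{\chi_0}$ for $\xi\le1$, and continue it by the differential equation $((W^q)')^{p-1}=\chi_0W+H$. Since $k>1$, comparison with multiples of $e^{\xi/(p-1)}$ shows that $W^k$ is of the order of $e^\xi$ at infinity. By \eqref{eq:wave},
\[
\Res[Y]=(c-a\chi_0)W'+(a\mu\chi_0-1)W-a(H'-\mu H)\,.
\]
Here $H'-\mu H$ vanishes for $\xi<1$ and is at most $\eta$ for $\xi>1$. So it is enough to take $\eta$ small.
\end{proof}

\begin{lemma}
\label{l:fsp}
Let $\overline{B_{2r}(x)}\cap K=\emptyset$ and $\sigma>0$. There is $c_0>0$ such that the following holds for small $\eps$. We have $U(0)=0$ in $B_{4r/3}(x)$. If $U(\sigma)\le c_0$ in $B_{2r}(x)$, then $U(\sigma)=0$ in $B_r(x)$.
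\end{lemma}

\begin{proof}
For constant $\chi$ we have $W_\chi'/W_\chi=(p-1)/(\delta\xi)$. Both barriers below vanish in $B_r(x)$, and have $a=1$ and $|\mu|\le C$.

In the variable $t'=e^{\delta s/\eps}\in(0,1]$ the equation is $\delta u_{t'}=\Lop u^q$. The function $Y(y,t')=W_1(At'+(|y-x|-3r/2)/\eps)$ satisfies
\[
\delta Y_{t'}-\Lop Y^q=(\delta A-1)W_1'+\mu W_1\,.
\]
For large $A$ this is non-negative where $Y\le\|u_0\|_\infty$. For small $\eps$ we also have $Y\ge\|u_0\|_\infty$ on $\partial B_{2r}(x)$. So $u\le Y$, and the first claim follows.

Next let $c=r/(8\sigma)$ and $Y=W_{c/2}((cs+|y-x|-5r/4)/\eps)$. By \eqref{eq:wave2} there is $c_0>0$ such that $\Res[Y]\ge0$ where $Y\le c_0$. If $U(\sigma)\le c_0$, then $U\le c_0$ in $B_{2r}(x)\times[0,\sigma]$. For small $\eps$ we then have $U\le Y$ on the parabolic boundary of this cylinder, and hence inside it.
\end{proof}

\begin{lemma}
\label{l:pos}
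Let $x$ and $s$ vary in bounded sets, and let $\lambda\ge c_0>0$. If $\sup_{B_\eps(x)}U(s)\ge\lambda$ and $\eps$ is small, then $U(s+\eps)\ge c_1\lambda$ on a ball of radius $\eps^{n+1}$ contained in $B_{2\eps}(x)$. Here $c_1=c_1(N,p,m)>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:U}, after increasing $s$ slightly we have $-\Lop U^q\le U$ at the time $s$. Put $d=\eps^n$, and take a ball of radius $d$ on which $\sup U(s)\ge\lambda$. If the supremum on the concentric ball of radius $4d$ is more than twice as large, move to a ball of radius $d$ where the supremum has doubled. Since $U\le e^{C/\eps}$, this stops after $O(1/\eps)$ moves. We reach a centre $x_1$ with
\[
\lambda_1:=\sup_{B_d(x_1)}U(s)\ge\lambda\,,\qquad\sup_{B_{4d}(x_1)}U(s)\le2\lambda_1\,.
\]

The function $z(y)=(U(x_1+dy,s)/\lambda_1)^q$ satisfies $z\le2^q$ in $B_4$ and $\sup_{B_1}z=1$. It also satisfies $-\Div(\bar f|\nabla z|^{p-2}\nabla z)\le o(1)$, with $e^{-1}\le\bar f\le e$. The Caccioppoli inequality gives $\int_{B_3}|\nabla z|^p\le C$. The local bound for subsolutions \cite{Se} reads $1\le C\|z\|_{L^p(B_2)}+o(1)$. It follows that $|\{z>2c_2\}\cap B_2|\ge c_2$ for some $c_2(N,p,m)>0$.

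We now use the clustering argument of \cite{DGV}. Fix $\nu>0$ and cover $B_2$ by balls of radius $r$ with bounded overlap. Suppose that $z\le c_2$ on a fraction at least $\nu$ of each of them. Summing the Poincar\'e inequalities on these balls, we get $c_2\le C(\nu)r^p$. This is false for a small $r=r(\nu)$. So there is a ball of radius $rd$ in which $U(s)>\lambda_2:=c_2^{1/q}\lambda_1$, except on a fraction $\nu$. By monotonicity the same holds at all later times.

Rescale this ball to $B_1$, and the next time interval of length $\eps(rd/\eps)^p\lambda_2^{-\delta}=o(\eps)$ to $(0,1)$. Then $z=(U/\lambda_2)^q$ satisfies
\[
\bar f\,(z^{1/q})_t\ge\Div(\bar f|\nabla z|^{p-2}\nabla z)\,,\qquad|\{z<1\}|\le\nu|B_1|\,.
\]
We conclude by De Giorgi's iteration. Test with $(z_j-z)_+\zeta_j^p$, where $z_j=\frac12+2^{-j-1}$ and the $\zeta_j$ are the usual cutoff functions for cylinders $Q_j$ shrinking to $B_{1/2}\times(\frac12,1)$. For $0\le z\le z_j$ the integral $\int_z^{z_j}(z_j-\xi)\di\xi^{1/q}$ is comparable with $(z_j-z)^2$. Hence $v_j=(z_j-z)_+\zeta_j$ and $A_j=|\{z<z_j\}\cap Q_j|$ satisfy
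\[
\sup_t\int v_j^{\max(2,p)}+\iint|\nabla v_j|^p\le C^{j+1}A_j\,.
\]
The parabolic Sobolev inequality \cite[Chapter~I]{DB} gives $A_{j+1}\le C^{j+1}A_j^{1+p/N}$. Thus $A_j\to0$ if $\nu=\nu(N,p,m)$ is small. This means that $z\ge1/2$ in the limit cylinder.
\end{proof}

These two lemmas are local, so they apply uniformly to the solutions in all large balls. Fix $\sigma>0$ and a large ball $D_0$. If $\supp U(\sigma)$ comes near $\partial D_0$, they produce a mass at least $\eps^C\exp((g(y)-\sigma-o(1))/\eps)$ at some point $y$ near $\partial D_0$. But the total mass is at most $\exp((\max_Kg+o(1))/\eps)$. So, if $D_0$ is large enough and $\eps$ is small, $U(s)$ vanishes near $\partial D_0$ for $s\le\sigma$, and by comparison also outside $D_0$. Up to the time $\sigma$ the solutions in all large balls therefore coincide, and \emph{their supports lie in a ball independent of $\eps$}.

\begin{lemma}
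\label{l:spread}
Assume $U(s)\ge\lambda\ge c_0>0$ in $B_d(x)$, where $d=\eps^{n+1}$. Here $x$, $s$ and $\lambda$ may depend on $\eps$.

1) If $(y-x)\cdot\nabla g_\eps(y)\le\Lambda|y-x|^\alpha$ in $B_{2r}(x)$, with fixed $\Lambda,\alpha,r>0$, then
\[
\inf_{B_r(x)}U(s+C(\alpha)\Lambda r^\alpha)\to\infty\,.
\]
The same is true, with $s=0$, if the lower bound is assumed for $u_0$.

2) If $x\to\bar x\in\Omega$ and $k\eps\log\lambda\to b>\eta>0$, then $k\eps\log U(s+\eta)\ge b-\eta$ in a fixed neighbourhood of $\bar x$, for small $\eps$.
\end{lemma}

\begin{proof}
1) Let $p'=p/(p-1)$ and $Y=(\kappa\Pi)^{(p-1)/\delta}$, where
\[
\Pi=\frac{\omega^{1/(p-1)}}{p'\eps^{p'}}\big(\rho^{p'}-|y-x|^{p'}\big)_+\,,\quad
\omega=\Big(\frac p\delta+N+\frac{\Lambda\rho^\alpha}{\eps}\Big)^{-1},\quad\eps\dot\rho=\omega\rho\,.
\]
We have $\eps^p|\nabla\Pi|^{p-2}\nabla\Pi=-\omega(y-x)$. Since $\omega$ decreases in time, $\eps\Pi_s-\eps^p|\nabla\Pi|^p\le p'\omega\Pi$. Therefore, where $Y>0$ and as long as $\rho\le2r$,
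\[
\frac{\Res[Y]}{Y}=\frac{p-1}{\delta}\,\frac{\eps\Pi_s-\eps^p|\nabla\Pi|^p}{\Pi}-\Lop\Pi-1\le0\,.
\]
Start at the time $s$ with $\rho=d$, so that $Y\le c_0$. The radius $2r$ is reached after a time $\Lambda(2r)^\alpha/\alpha+o(1)$. At that time $\Pi$ is of order $1/\eps$ in $B_r(x)$. For the last claim, apply the same argument to the time translate of $u$ which equals $u_0$ at $s=0$.

2) Fix $r$ with $\overline{B_{2r}(\bar x)}\subset\Omega$. In the annulus $d<|y-x|<r$ let
\[
\phi(y)=\Lambda|y-x|+4N\eps\log(|y-x|/d)\,,
\]
where $\Lambda\ge\max(1,b/r,4\sup|\nabla g_\eps|)$. Since $\Delta_p\phi\le(N-1)|\nabla\phi|^{p-1}/|y-x|$, we have $a\ge1$ and $\mu\le1/2$. Take the wave $W((c(s'-s)-\phi)/\eps)$ of Lemma~\ref{l:wave}, part 1), for $s\le s'\le s+\eta$, with $c\eta=b-\eta/2$. It vanishes initially and on the outer sphere, and it is below $\lambda$ on the inner sphere. So it lies below $U$, which gives the claim.
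\end{proof}

We now pass to the limit. Let $E_\eps(x,s)=k\eps\log^+\sup_{B_\eps(x)}U(s)$ if this supremum is positive, and $E_\eps(x,s)=-\infty$ otherwise. By the compactness theorem for $\Gamma$-convergence, along a subsequence there is an upper semicontinuous function $E$ on $\RN\times[0,\infty)$ such that
\begin{equation}
\label{eq:limsup}
\limsup E_\eps(x_\eps,s_\eps)\le E(x,s)\qquad\text{whenever $(x_\eps,s_\eps)\to(x,s)$,}
\end{equation}
and $E_\eps(x_\eps,s_\eps)\to E(x,s)$ for some such sequence. We keep this subsequence from now on. The function $E$ is non-decreasing in $s$, with values in $\{-\infty\}\cup[0,ks]$. We put
\[
L=\frac Ek-s\,,\qquad\theta(x)=\inf\{s\ge0\mid E(x,s)\ge0\}\,.
\]
Thus $L$ is the exponential order of $u$, and $kL+\delta s=E-s$ is that of $tu^k$.

\begin{lemma}
\label{l:limit}
The function $\theta$ is finite and continuous, and vanishes on $K$. Let $E(x,s)\ge0$, $s'>s$ and $\eta>0$. For small $\eps$,
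\begin{equation}
\label{eq:liminf}
k\eps\log U(s')\ge E(x,s)-\eta
\end{equation}
on a ball of radius $\eps^{n+1}$ contained in $B_\eta(x)$. If $x\in\Omega$, then \eqref{eq:liminf} holds in a fixed neighbourhood of $x$, in which $U(s')\to\infty$ uniformly.
\end{lemma}

\begin{proof}
Let $x\in\Omega$, and assume that $x\in K$ or that $E(x,s)\ge0$. We claim that $\inf_{B_r(x)}U(s+Cr)\to\infty$ for $r\le r_0$, where $C$ and $r_0$ are locally uniform in $x$.

If $x\in K$, apply Lemma~\ref{l:spread}, part 1), at a nearby point where $u_0>0$. If $x\notin K$, then $U(s+r)$ does not vanish identically in any fixed ball around $x$, for small $\eps$. So Lemmas \ref{l:fsp} and \ref{l:pos} provide the assumption of Lemma~\ref{l:spread} at a point of $B_r(x)$, and the claim follows. In setting (II) we get in the same way $\inf_{B_r(0)}U(Cr^{\alpha_1})\to\infty$.

These facts give all the assertions, except \eqref{eq:liminf} when $E(x,s)>0$. In that case take a sequence with $E_\eps(x_\eps,s_\eps)\to E(x,s)$ and apply Lemma~\ref{l:pos}. If $x\in\Omega$, apply then Lemma~\ref{l:spread}, part 2).
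\end{proof}

The function $\ell(x,\cdot)$ is the support function of the ball
\[
\Pb(x)=\{\xi\in\RN\mid|\xi|^2\le\xi\cdot\nabla g(x)\}\,.
\]

\begin{lemma}
\label{l:hj}
1) Let $\gamma$ be a path in $\Omega$ from $x$ to $y$, and let $A=\int_0^1\ell(\gamma,\dot\gamma)$. Then
\begin{equation}
\label{eq:hj}
E(y,s)_+\ge E(x,s)_+-A\,,\qquad\theta(y)\le\theta(x)+A\,.
\end{equation}

2) Let $c\ge1$, $x_0\in\Omega$ and $\phi\in C^2$. Assume that $E(x,s)\le cs-\phi(x)$ for $x$ near $x_0$ and $0\le s\le s_0$, with equality at $(x_0,s_0)$. If $x_0\in K$, assume also that $\phi(x_0)<0$. Then $\nabla\phi(x_0)$ is not an interior point of $\Pb(x_0)$.
\end{lemma}

\begin{proof}
1) We use a standard fact on convex coercive Hamiltonians \cite[Chapter~II]{BCD}. Let $v$ be locally bounded and upper semicontinuous. Suppose that $\nabla\phi(x_0)\in\Pb(x_0)$ whenever $\phi\in C^2$ and $v-\phi$ has a strict local maximum, equal to $0$, at $x_0$. Then $v$ is locally Lipschitz, $\nabla v\in\Pb$ a.e., and so $v(y)-v(x)\le A$.

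We check this hypothesis for two choices of $v$. Suppose that it fails at $x_0$. In a small ball $B_r(x_0)$, the pair $(a,\mu)$ is then close to some $(a_0,\mu_0)$ with $a_0>0$ and $\mu_0<1$. Also $v\le\phi-3\eta$ on $\partial B_r(x_0)$, for some $\eta>0$.

First let $v=\theta$. Take $Y=W((s-\phi+2\eta)/\eps)$, with the bounded profile of Lemma~\ref{l:wave}. It vanishes for very negative $s$. On $\partial B_r(x_0)$ it is positive only where $s>\theta+\eta$, and there $U\to\infty$ uniformly by Lemma~\ref{l:limit}. Hence $U\ge Y$, and $U(\theta(x_0)-\eta)$ stays above a positive constant near $x_0$. This contradicts the definition of $\theta$ if $\theta(x_0)\ge\eta$, and \eqref{eq:U} otherwise.

Next let $v=-\underline E(\cdot,s)$, where $s>0$ and
\[
\underline E(x,s)=\sup_{\rho>0}\,\liminf_{\eps\to0}\,k\eps\log^+\inf_{B_\rho(x)}U(s-\rho)\,.
\]
At the points of $\partial B_r(x_0)$ where $\eta-\phi\ge0$ we have $\underline E\ge3\eta-\phi>0$. By compactness there is $\rho>0$ such that $k\eps\log U(s-2\rho)\ge2\eta-\phi$ near these points, for small $\eps$. For $s-2\rho\le s'\le s-\rho$ take
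\[
Y=W\big((c(s'-s+\rho)+\eta-\phi)/\eps\big)
\]
as in Lemma~\ref{l:wave}, part 1), with $c$ so large that $Y$ vanishes initially. Then $U\ge Y$. Since $-\phi(x_0)=\underline E(x_0,s)\ge0$, we get $\underline E(x_0,s)\ge\eta-\phi(x_0)$, a contradiction.

By Lemma~\ref{l:limit}, $E(x,s)_+\le\underline E(x,s')\le E(x,s')_+$ for $s'>s$. Letting $s'\downarrow s$ we obtain the first inequality in \eqref{eq:hj}.

2) Suppose that $\nabla\phi(x_0)$ is an interior point. Replace $\phi$ by $\phi-|x-x_0|^2$. In a small ball $B_r(x_0)$, the pair $(a,\mu)$ is close to some $(a_0,\mu_0)$ with $a_0>0$ and $\mu_0>1$. By semicontinuity, for small $\eta,\rho>0$ we have $E\le cs-\phi-2\eta$ on $\partial B_r(x_0)\times[0,s_0+\rho]$.

Take $Y=W((cs-\phi-\eta)/\eps)$ as in Lemma~\ref{l:wave}, part 3). By \eqref{eq:limsup}, at each point of this lateral boundary either $U=0$, or $k\eps\log^+U\le cs-\phi-2\eta+o(1)$. So $U\le Y$ there. At $s=0$ we have $U=0$ if $x_0\notin K$, and $U\le C\le Y$ if $x_0\in K$, provided $r$ and $\eta$ are small. Hence $U\le Y$ in the cylinder. It follows that $E(x_0,s_0)\le cs_0-\phi(x_0)-\eta$, a contradiction.
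\end{proof}

We say that the level $l\in\R$ is \emph{crossed} at the time $s$ along a path $\gamma$ if $L(\gamma(0),s)>l>L(\gamma(1),s)$. The \emph{flux} of this crossing is the number
\[
\min_\gamma g+kl+\delta s\,.
\]
The maximum of the empty set is $-\infty$.

\begin{lemma}
\label{l:energy}
Let $0\le s_0\le s_1$ and $l\in\R$.

1) Let $0\le\zeta\le1$ be locally Lipschitz, with $\nabla\zeta=0$ outside a closed set $\An$. Let $X$ be the larger of the two numbers
\begin{gather*}
X_1=\max\{g(x)+E(x,s)-s\mid x\in\An,\ s_0\le s\le s_1,\ L(x,s)\ge l\}\,,\\
X_2=\max\{g(x)+L(x,s_0)\mid x\in\supp\zeta,\ L(x,s_0)\ge l\}\,.
\end{gather*}
If $s_0=0$, we may take instead $X_2=\max_{K\cap\supp\zeta}g$. Then $g(x)+L(x,s_1)\le X$ whenever $\zeta(x)>0$ and $L(x,s_1)>l$. Moreover, every crossing of a level $l'\ge l$ at the time $s_1$, along a path in $\{\zeta>0\}$, has flux at most $X$.

2) Let $\Cp$ be a cap of base $h$ with $\overline\Cp\subset\Omega$, and put
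\[
\Ms_l(s)=\max_{\overline\Cp}\big(g+\min(L(\cdot,s),l)\big)\,,\qquad X=\max\big(\Ms_l(s_1),\,h+kl+\delta s_1\big)\,.
\]
Then $\Ms_l(s_0)\le X$. Moreover, every crossing of the level $l$ at the time $s_1$, along a path in $\Cp$, has flux at most $X$.
\end{lemma}

\begin{proof}
Put $v=u^q$, $\lambda=e^{l/\eps}$ and $\di\pi=\eps^{p-1}e^{\delta s/\eps}f\di x\di s$. For a non-decreasing Lipschitz function $\psi$ let $\Psi(u)=\int_0^u\psi(z^q)\di z$. We use two such functions, both with $\psi'>0$ where $\psi\ne0$. Testing with $\psi(v)\zeta^p$ and applying Young's inequality, we get
\begin{multline}
\label{eq:energy}
\Big[\int\Psi(u)\zeta^pf\di x\Big]_{s'}^{s''}+\frac12\iint\psi'(v)|\nabla v|^p\zeta^p\di\pi\\
\le C\iint_{\{\psi(v)\ne0\}}\frac{|\psi(v)|^p}{\psi'(v)^{p-1}}|\nabla\zeta|^p\di\pi\,.
\end{multline}
We take $s''=s_1+2\rho$ and compare the exponential orders of the terms, letting first $\eps\to0$ and then $\rho\to0$. Upper bounds come from \eqref{eq:limsup} and semicontinuity. Lower bounds come from \eqref{eq:liminf}. Powers of $\eps$ play no role.

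Consider first a crossing of a level $l'$ along $\gamma$, and put $\lambda'=e^{l'/\eps}$. Let $\mathcal N$ be a connected finite union of small balls covering $\gamma$. If $\rho$ is small and $s_1+\rho\le s\le s_1+2\rho$, then $u\ge2\lambda'$ on a ball of radius $\eps^{n+1}$ in $\mathcal N$. At the same times $u\le\lambda'/2$ on a fixed ball in $\mathcal N$. Apply the unweighted Poincar\'e inequality in $\mathcal N$ to truncations of $v$. It gives $\int|\nabla v|^p\di x\ge\eps^C(\lambda')^{qp}$ over each of the sets
\[
\mathcal N\cap\{\lambda'<u<2\lambda'\}\,,\qquad\mathcal N\cap\{\lambda'/2<u<\lambda'\}\,.
\]
Suppose that $\psi'(v)$ is comparable with $(\lambda')^{-q}$ on one of these sets, and that $\zeta>0$ on $\gamma$. Since $qp-q=k$ and $\mathcal N$ is arbitrarily thin, the order of the gradient term in \eqref{eq:energy} is then at least the flux.

1) Take $\psi(v)=\log^+(v/\lambda^q)$ and $s'=s_0$. Then $\Psi\ge0$, $\Psi(u)=0$ for $u\le\lambda$, and $\Psi(u)\le Cu/\eps$. Also $\Psi(u)\ge u/C$ for $u\ge2\lambda$. The quotient on the right of \eqref{eq:energy} is at most $C\eps^{-p}u^k$, so that term has order at most $X_1$. The term at the time $s_0$ has order at most $X_2$. For the variant with $s_0=0$, note that $u$ is bounded and that, by Lemma~\ref{l:fsp}, its support at $s=0$ lies within distance $o(1)$ of $K$. The two remaining terms give the two claims.

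2) Take $\psi(v)=-(1-v/\lambda^q)_+$ and $s'=s_0+\rho$. Let $\zeta=\min(1,(g-h)/\rho)$ in $\Cp$, and $\zeta=0$ elsewhere. Now $-\Psi(u)$ is comparable with $\min(u,\lambda)$, and the quotient is at most $\lambda^k$. So \eqref{eq:energy} bounds the gradient term, and the integral of $\min(u,\lambda)\zeta^pf$ at the time $s'$, by two terms. One is the same integral at the time $s''$. The other has order at most $h+kl+\delta s_1+O(\rho)$.
\end{proof}

\begin{lemma}
\label{l:sard}
Assume that $|\Phi(\gamma(1))-\Phi(\gamma(0))|\le C\int_0^1|\nabla g(\gamma)|\,|\dot\gamma|$ for all paths in $\Omega$. Then $\Phi$ maps the critical set of $g$ in $\Omega$ onto a set of measure zero.
\end{lemma}

\begin{proof}
We prove the claim for the critical points lying on a smooth submanifold $\Sigma$, by induction on $j=\dim\Sigma$. The case $j=0$ is clear. The points where the restriction of $\nabla g$ to $\Sigma$ vanishes to finite order lie on countably many hypersurfaces of $\Sigma$, so they are covered by the inductive hypothesis. On a compact set of points $x$ where it vanishes to infinite order we have, in a chart, $|\Phi(x')-\Phi(x)|\le C|x'-x|^{j+1}$. Cover this set by $O(r^{-j})$ cubes of side $r$. Its image then has measure $O(r)$, for every small $r$.
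\end{proof}

\section{Proof of Theorem~\ref{t:front}}
\label{s:front}

We work in either of the settings (I), (II). Fix $\sigma>0$ and define
\[
w(x)=\Big(\max_{0\le s\le\sigma}\big(E(x,s)+\sigma-s\big)\Big)_+\,.
\]
We are going to prove that
\begin{align}
\label{eq:goal1}
\Theta(y,\beta)<\sigma\quad&\Longrightarrow\quad w(y)>\beta\,,\\
\label{eq:goal2}
w(y)>0\quad&\Longrightarrow\quad\Theta(y,w(y))\le\sigma\,.
\end{align}
Note that $w(y)>0$ if $\theta(y)<\sigma$, and $w(y)=0$ if $\theta(y)>\sigma$. Since $\sigma$ is arbitrary, the two implications give $\theta=\Theta$. By \eqref{eq:limsup} and Lemmas \ref{l:fsp} and \ref{l:limit}, $\eps\log T_\eps\to\delta\theta$ locally uniformly outside $K$. The limit does not depend on the subsequence, so \eqref{eq:front} follows.

We begin by observing that, with the notation of \eqref{eq:hj},
\begin{equation}
\label{eq:wlip}
w(y)\ge w(x)-A\,.
\end{equation}
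Indeed, let $w(x)=E(x,s)+\sigma-s>0$. If $A<E(x,s)$, use the first inequality in \eqref{eq:hj}. Otherwise let $z$ be the first point of $\gamma$ at which the action reaches $E(x,s)$. Then $\theta(z)\le s$, and so $\theta(y)\le s+A-E(x,s)$. It remains to note that $w(y)\ge\sigma-\theta(y)$.

In particular $w$ is locally Lipschitz in $\Omega$. In setting (II), apply Lemma~\ref{l:energy}, part 1), with $\zeta=1$ and $s_0=0$, to a long segment issuing from the origin. This gives $E(0,s)\le s$, so that $w(0)=\sigma$. Since $w$ is upper semicontinuous and $w\ge\sigma-\theta$, it is continuous at $0$ as well.

In the first two steps we use, for a given $b>0$, the moving level
\[
l(s)=\frac{b-\sigma-\delta s}{k}\,.
\]
Note that $L(x,s)>l(s)$ if and only if $E(x,s)+\sigma-s>b$.

\smallskip
\textbf{First step.}
We prove that \emph{if $x$ lies in a cap $\Cp_0$ of height less than $\kappa w(x)$, then $w$ is constant on $\Cp_0$.} It is enough to show that $w\ge w(x)$ on $\Cp_0$, because we may then exchange the roles of the two points.

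Suppose that $y\in\Cp_0$ and $w(y)<w(x)$. Choose $b\in(w(y),w(x))$ such that $\kappa b$ exceeds the height of $\Cp_0$. Take a regular value $h_1$ of $g$, slightly above the base of $\Cp_0$, such that $x$ and $y$ lie in one cap $\Cp_1$ of base $h_1$. For $h<h_1$ close to $h_1$, the cap $\Cp\supset\Cp_1$ of base $h$ satisfies
\[
\overline\Cp\subset\Cp_0\,,\qquad\overline\Cp\cap\{g\ge h_1\}=\overline{\Cp_1}\,.
\]
We apply Lemma~\ref{l:energy}, part 2), in $\Cp$, and consider the inequality
\begin{equation}
\label{eq:mass}
\Ms_{l(s)}(s)\ge h_1+b-\sigma\,.
\end{equation}

First, \eqref{eq:mass} holds at a time $s\le\sigma$ if $L(z,s)>l(s)$ for some $z\in\overline{\Cp_1}$. Indeed $L(y,s)<l(s)$, so the level $l(s)$ is crossed along a path in $\overline{\Cp_1}$. The flux is at least $h_1+b-\sigma$, which is larger than $h+kl(s)+\delta s$.

Next, \eqref{eq:mass} holds at some time $s\ge0$ with $\sigma-b\le s\le\sigma$. Indeed $L(x,s)>l(s)$ for some $s\le\sigma$. If this $s$ is less than $\sigma-b$, then at the time $\sigma-b$ we have $L(x,\cdot)\ge b-\sigma=l(\sigma-b)$, which gives \eqref{eq:mass} directly.

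Finally, assume \eqref{eq:mass} at a time $s\ge\sigma-b$. Let $s<s'\le\sigma$ with $\delta(s'-s)<h_1-h$. By the lemma, $\Ms_{l(s)}(s')\ge h_1+b-\sigma$. Let $z$ be a point where this maximum is attained. Since $l(s)\le b-\sigma$, we have $g(z)\ge h_1$, that is $z\in\overline{\Cp_1}$. If $L(z,s')\le l(s')$, then \eqref{eq:mass} holds at $s'$ by the choice of $z$. Otherwise it holds by the first observation.

After finitely many such steps we get \eqref{eq:mass} at $s=\sigma$. As $l(\sigma)=b/k-\sigma$, this yields $\sup_{\Cp_0}g-h_1\ge\kappa b$, against the choice of $b$.

\smallskip
\textbf{Second step.}
We prove \eqref{eq:goal1}. Define
\[
\Fr=\{x\mid S(x,w(x))>0\}\,,\qquad\tilde g(x)=g(x)-S(x,w(x))\,.
\]
Any two caps are nested or disjoint. By the first step, $\Fr$ is therefore a bounded open subset of $\Omega$ whose components are caps. On each component $w$ is constant, $\tilde g$ equals the base, and the height is at most $\kappa w$.

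Since $g=\tilde g$ on the boundary of each component, $\tilde g$ is continuous, and its increment along a path is at most $\int|\nabla g(\gamma)|\,|\dot\gamma|$. By \eqref{eq:wlip}, for every path,
\begin{equation}
\label{eq:free}
w(\gamma(1))\ge w(\gamma(0))-\tilde A(\gamma)\,,\qquad\tilde A(\gamma):=\int_{\{\gamma\notin\Fr\}}\ell(\gamma,\dot\gamma)\,.
\end{equation}
In setting (II), paths through the origin are covered by the continuity of $w$.

We claim that
\begin{equation}
\label{eq:start}
w(x)-S(x,w(x))\ge\sigma\,,\qquad x\in K\,.
\end{equation}
This is clear if $x\notin\Fr$, since $\theta(x)=0$. Otherwise let $\Cp$ be the component of $\Fr$ containing $x$, let $h$ be its base, and put $b=w(x)$. Suppose that \eqref{eq:start} fails, that is $h+b-\sigma<g(x)$. On $\overline\Cp$ we have $L(\cdot,s)\le l(s)$ for $s\le\sigma$. Hence
\[
\Ms_{l(s)}(s)=\max_{\overline\Cp}\big(g+L(\cdot,s)\big)\,,
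\]
and this number is at least $g(x)$ for $s=0$. By Lemma~\ref{l:energy}, part 2), applied in small time steps of fixed length, it remains at least $g(x)$ up to $s=\sigma$. But at $s=\sigma$ it is at most $h+\kappa b+b/k-\sigma=h+b-\sigma$. This contradiction proves \eqref{eq:start}.

From \eqref{eq:S} we have $0\le S(x,b')-S(x,b)\le\kappa(b'-b)$ for $b'>b$. So $b-S(x,b)$ is increasing in $b$. Let now $(\gamma,b)$ be an admissible pair with $\gamma(0)\in K$ and $b(0)-S(\gamma(0),b(0))<\sigma$. By \eqref{eq:start}, $w(\gamma(0))>b(0)$. As long as $w(\gamma)>b$, the condition $\gamma\notin\Fr$ implies $S(\gamma,b)=0$. Then $w(\gamma)-b$ is non-decreasing, by \eqref{eq:adm} and \eqref{eq:free}. Hence $w(\gamma(1))>b(1)$, and \eqref{eq:goal1} follows.

\smallskip
\textbf{Third step.}
We reduce \eqref{eq:goal2} to an inequality for $w$, and construct a test function for it. Fix $y$ with $w(y)>0$. Let $V(x)$ be the infimum of $\tilde A$ over the paths from $x$ to $y$. Then $V$ is continuous, and it is constant on each component of $\Fr$. It satisfies the assumption of Lemma~\ref{l:sard}, and $-\nabla V\in\Pb$ a.e. We shall prove that
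\begin{equation}
\label{eq:main}
w(y)\le w^*:=\max_{K}\big(\sigma+g-\tilde g-V\big)\,.
\end{equation}

Let us check that \eqref{eq:main} implies \eqref{eq:goal2}. Let $x\in K$ attain the maximum, and let $\gamma$ go from $x$ to $y$ with $\tilde A(\gamma)\le V(x)+\eta$. Put $b(\tau)=w(y)+\tilde A(\gamma|_{[\tau,1]})$. By \eqref{eq:free} we have $b\ge w(\gamma)$. So $S(\gamma,b)>0$ when $\gamma\in\Fr$, and the pair is admissible. Finally,
\[
b(0)-S(x,b(0))\le w(y)+V(x)+\eta-g(x)+\tilde g(x)\le\sigma+\eta\,.
\]

Assume then, by contradiction, that $w(y)>w^*$. Let $D$ be a closed ball whose interior contains $\{E(\cdot,\sigma+1)\ge0\}$. For a small $\eta>0$ put
\[
\vartheta=1-\eta\,,\qquad c=\vartheta+\eta k>1\,,\qquad\Phi=-V-\vartheta\tilde g\,.
\]
Let $Z_0$ be the compact set of critical points of $g$ in $D$, including the origin in setting (II), and let $Z=Z_0\cup\overline\Fr$. Each component of $\Fr$ contains a critical point, and $\Phi$ is constant on it. Hence $\Phi(Z)=\Phi(Z_0)$, and this compact set has measure zero by Lemma~\ref{l:sard}.

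Cover $\Phi(Z)$ by finitely many open intervals with disjoint closures and total length less than $\eta$. Let $\omega:\R\to\R$ satisfy $\omega(0)=0$, with $\omega'=0$ on these intervals and $\omega'=\vartheta$ elsewhere. Our test function is
\[
\varphi=\vartheta\tilde g+\omega(\Phi)=-V+O(\eta)\qquad\text{in $D$.}
\]
With $F=E-s+\tilde g$, consider on $D\times[0,\sigma]$ the upper semicontinuous function
\begin{equation}
\label{eq:Xi}
\Xi=E+c(\sigma-s)+\varphi=\vartheta F+\eta kL+c\sigma+\omega(\Phi)\,.
\end{equation}
Since $V(y)=0$, its maximum satisfies
\begin{equation}
\label{eq:Xistar}
\Xi^*\ge w(y)-O(\eta)\,.
\end{equation}

We claim that, for small $\eta$, \emph{every maximum point $(x_0,s_0)$ of $\Xi$ has $x_0\in Z$.} Suppose that $x_0\notin Z$. Near $x_0$ we have $\tilde g=g$ and $\nabla g\ne0$, and a.e.
\[
\nabla\varphi=(1-\omega')\,\vartheta\nabla g+\omega'\,(-\nabla V)\,,\qquad0\le\omega'\le\vartheta<1\,.
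\]
Here $\vartheta\nabla g$ is an interior point of $\Pb$, and $-\nabla V\in\Pb$. So, for small $r$, the values of $\nabla\varphi$ in $B_{2r}(x_0)$ lie in a fixed compact convex subset of the interior of $\Pb(x_0)$.

Let $\varphi_1$ be a fine mollification of $\varphi$, minus $|x-x_0|^2$. If $r$ is small, $\nabla\varphi_1(x)$ is interior to $\Pb(x)$ for all $x\in B_r(x_0)$. The maximum $\Xi_1$ of $E+c(\sigma-s)+\varphi_1$ over $\overline{B_r(x_0)}\times[0,\sigma]$ is close to $\Xi^*$, and is attained with $x=x_1\in B_r(x_0)$. Put $\phi=\varphi_1+c\sigma-\Xi_1$. If $x_1\in K$, then
\[
\phi(x_1)\le\sigma-V(x_1)-w(y)+O(\eta)\le w^*-w(y)+O(\eta)<0\,.
\]
This contradicts Lemma~\ref{l:hj}, part 2), and the claim is proved.

\smallskip
\textbf{Fourth step.}
We conclude by a balance of mass around a maximum point $(x_0,s_0)$. Put
\[
b=E(x_0,s_0)\,,\quad h=\tilde g(x_0)\,,\quad L_0=b/k-s_0\,,\quad F_0=b-s_0+h\,.
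\]
Let $I$ be the interval of our covering which contains $\Phi(x_0)$. Take an open interval $I'$ with $\Phi(Z)\cap I\subset I'$ and $\overline{I'}\subset I$. Let $\zeta=\chi(\Phi)$, where $\chi\in C^1_c(I)$, $0\le\chi\le1$ and $\chi=1$ on $I'$. Then $\zeta$ is locally Lipschitz, and $\nabla\zeta=0$ outside $\An=\{\Phi\in\overline I\setminus I'\}$.

The compact set $\An\cap D$ does not meet $Z$, and $\omega$ is constant on $\overline I$. By the third step and \eqref{eq:Xi}, there is $\nu>0$ such that
\begin{equation}
\label{eq:gap}
\tilde g=g\,,\quad\vartheta F+\eta kL\le\vartheta F_0+\eta kL_0-\nu\qquad\text{on $\An\times[0,\sigma]$.}
\end{equation}
Let $\rho>0$ be much smaller than $\nu$ and $\eta$. We apply Lemma~\ref{l:energy}, part 1), on the time interval $[0,s_0]$ with $l=L_0-2\rho$. By \eqref{eq:gap}, $X_1\le F_0-\nu/2$. We show next that
\begin{equation}
\label{eq:Xlow}
X\ge F_0-(k+3)\rho\,.
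\end{equation}

Let $O$ be the component of $\{g>h-\rho\}$ which contains $x_0$. By the definition of $\tilde g(x_0)$, it is not a cap of height less than $\kappa w(x_0)$. Since $w(x_0)\ge b$, there is a path $\gamma$ in $O$ from $x_0$ to a point $x'$ with $g(x')\ge h+\kappa b-2\rho$. Moreover $\tilde g\ge h-\rho$ in $O$. Otherwise $O$ would lie in a component of $\Fr$ with base below $h-\rho$, whereas $\tilde g(x_0)=h$.

Follow $\gamma$ as long as $L(\cdot,s_0)\ge L_0-\rho$. On this closed initial arc $F(\cdot,s_0)\ge F_0-(k+1)\rho$. By \eqref{eq:gap} the arc does not meet $\An$, so it stays in the open set $\{\Phi\in I'\}$, where $\zeta=1$. There are two cases.

If the arc is the whole path, then $X\ge g(x')+L_0-\rho\ge F_0-3\rho$. If it is not, then the level $L_0-\rho$ is crossed along a slightly longer arc, still contained in $\{\zeta=1\}$. The flux of this crossing is at least
\[
h-\rho+k(L_0-\rho)+\delta s_0=F_0-(k+1)\rho\,.
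\]
In both cases \eqref{eq:Xlow} holds.

It follows that $X=X_2$. So there is $x\in K$ with $\Phi(x)\in I$ and $g(x)\ge F_0-(k+3)\rho$. Now $\omega(\Phi(x_0))=\omega(\Phi(x))=-V(x)-\tilde g(x)+O(\eta)$, while $F_0$ and $L_0$ are bounded independently of $\eta$. Therefore \eqref{eq:Xi} gives
\[
\Xi^*\le\sigma+g(x)-\tilde g(x)-V(x)+O(\eta)\le w^*+O(\eta)\,.
\]
For small $\eta$ this contradicts \eqref{eq:Xistar}. Thus \eqref{eq:main} holds, and the proof is complete.

\section{Proof of Theorem~\ref{t:sup}}
\label{s:sup}

We work again in either setting. Since $U$ is non-decreasing and $\|u\|_\infty$ is non-increasing, the functions $s\mapsto k\eps\log\|U(s)\|_\infty$ are non-decreasing and $k$-Lipschitz. By \eqref{eq:limsup} and \eqref{eq:liminf} they converge to
\[
\overline M(s)=\max_xE(x,s)\,,
\]
which is therefore continuous. The time $t=e^{\delta\sigma/\eps}$ corresponds to $s=\sigma+o(1)$. So we only have to prove that $\overline M(\sigma)=M(\sigma)$.

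Let $\beta>0$, $P(z)\ge\kappa\beta$ and $\Theta(z,\beta)<\sigma$. By \eqref{eq:goal1} there is $s\le\sigma$ with $E(z,s)+\sigma-s>\beta$. Take $0<b<b'<\beta$ and $l=b/k-\sigma$. Since $k>1$, we have $L(z,s)>l$.

The component $\Cp$ of $\{g>g(z)-\kappa b'\}$ containing $z$ is a cap, and $g\le g(z)$ on it. In this cap $\Ms_l(s)=g(z)+l$, while
\[
g(z)-\kappa b'+kl+\delta\sigma=g(z)+l-\kappa(b'-b)<g(z)+l\,.
\]
Lemma~\ref{l:energy}, part 2), gives $\Ms_l(\sigma)\ge g(z)+l$. So $L(\cdot,\sigma)\ge l$ at some point, that is $\overline M(\sigma)\ge b$. This proves $\overline M(\sigma)\ge M(\sigma)$.

Conversely, let $s<\sigma$ with $\overline M(s)>0$. For $j\ge1$ let $z_j$ maximize $g+jE(\cdot,s)$. Then $\beta_j:=E(z_j,s)\to\overline M(s)$ as $j\to\infty$.

Let $\gamma$ be a path from $z_j$ to a point where $g>g(z_j)$. At that point $E(\cdot,s)<\beta_j$. So every level $l$ slightly below $L(z_j,s)$ is crossed along $\gamma$. Apply Lemma~\ref{l:energy}, part 1), with $\zeta=1$ and $s_0=s_1=s$. By the choice of $z_j$,
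\[
X=X_2\le g(z_j)+jkL(z_j,s)-(jk-1)l\,.
\]
Letting $l\uparrow L(z_j,s)$, we obtain $\min_\gamma g+\beta_j\le g(z_j)+\beta_j/k$. Thus $P(z_j)\ge\kappa\beta_j$. For large $j$ we also have $\Theta(z_j,\beta_j)\le s<\sigma$, by \eqref{eq:goal2} with $s$ in place of $\sigma$. Hence $M(\sigma)\ge\overline M(s)$, and we conclude by letting $s\uparrow\sigma$.

\section{Proof of Theorem~\ref{t:fixed}}
\label{s:fixed}

Put $\eps=1/\Gamma(R)$ and $g_\eps(x)=\eps G(Rx)$. The function $u(Rx,R^pt)$ solves \eqref{eq:pde} with the weight $e^{g_\eps/\eps}$ and the datum $u_0(Rx)$. By \eqref{eq:gauge} and \eqref{eq:symbol},
\[
|D^jg_\eps(x)|\le C_j\max(|x|^{\alpha_1},|x|^{\alpha_2})\,|x|^{-j}\,,\qquad R\le C\eps^{-1/\alpha_1}\,.
\]
Moreover $g(x)$ is bounded below by a positive multiple of $\min(|x|^{\alpha_1},|x|^{\alpha_2})$. So we are in setting (II), and Sections \ref{s:front} and \ref{s:sup} apply. The factor $R^p$ changes $s$ only by $o(1)$. This proves \eqref{eq:fixed}.

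Assume that no blow-down has a cap. Then $P\equiv0$ and $M\equiv0$ for each of them. Given any sequence $t\to\infty$, define $R$ by $\delta\Gamma(R)=\log t$, and pass to a subsequence which has a blow-down. Then \eqref{eq:fixed} with $\sigma=1$ gives \eqref{eq:rate} along this subsequence. Hence \eqref{eq:rate} holds as $t\to\infty$.

Assume instead that some blow-down has a cap. A highest point $z$ of this cap has $P(z)>0$, and $\Theta(z,P(z)/\kappa)$ is finite. So $M(\sigma)>0$ for large $\sigma$. Along the times $t=e^{\delta\sigma\Gamma(R)}$ we then have
\[
\|u(t)\|_\infty=t^{-\frac1\delta+\frac{M(\sigma)}{k\delta\sigma}+o(1)}\,,
\]
and \eqref{eq:rate} fails.

\end{document}
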